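\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Robust Minimax Rate under Besov IPMs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uppal, Singh and P\'oczos found the minimax rate, up to logarithmic factors, for estimating a Besov density from Huber-contaminated data under a Besov integral probability metric (IPM), in the so-called sparse regime. We give a short, self-contained proof of their theorem. Our estimator soft-thresholds each empirical wavelet coefficient and then clips it. A single scalar inequality splits its error into a sampling term and an outlier term, and H\"older's inequality bounds both. One hypercube construction gives all five terms of the lower bound. The estimator does not use the contamination proportion. The proof also covers the dense regime, where it closes the gap left between the original upper and lower bounds.
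\end{abstract}

\section{Introduction}

A few outliers can create a tall spike in a density estimate. How much harm this does depends on how tall a spike the true density is allowed to have, and on how heavily the loss penalizes spikes.

The standard setting for this question is the contamination model of \citet{huber1964}, in which the data come from a mixture $(1-\epsilon)p+\epsilon g$ of the target density $p$ and an arbitrary outlier density $g$. \citet{uppal2020} studied this model for $p$ in a Besov ball, with error measured by an integral probability metric
\begin{equation}
d_{\F}(p,q)=\sup_{f\in\F}\Big|\int f\,(p-q)\Big|
\end{equation}
whose discriminator class $\F$ is a second Besov ball. Their main result (Theorem 3 there, ``Minimax Rate, Sparse Case'') says that, up to logarithms, contamination adds two explicit powers of $\epsilon$ to the uncontaminated rate.

This paper gives a simpler proof of that theorem. We write each empirical wavelet coefficient as $\beta+z+c$, where $\beta$ is the true coefficient, $z$ is the noise of a clean sample, and $c$ is the change caused by the outliers. Smoothness gives a known bound $|\beta|\le M$, and with high probability $|z|\le\tau$ for a $\tau$ of order $\sqrt{\log n/n}$. If $\eta$ soft-thresholds at $\tau$ and then clips at $M$, then
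\begin{equation}\label{eq:idea}
|\eta(\beta+z+c)-\beta|\;\le\;\min(|\beta|,2\tau)+\min(|c|,2M).
\end{equation}
The first term does not involve the outliers, and the second does not involve the noise. At each resolution both terms are vectors for which two norms are under control, so interpolation finishes the proof. Apart from basic properties of wavelets, we use only the inequalities of Bernstein, H\"older, Jensen and Pinsker.

\subsection{Paper Organization}
Section~\ref{sec:problem} fixes the problem and the notation. Section~\ref{sec:related} describes earlier work and the ideas we take from it. Section~\ref{sec:rates} defines the estimator, states the results and gives examples. The proofs are in the Appendix: preliminaries in \ref{app:setup}, upper bounds in \ref{app:upper}, and lower bounds in \ref{app:lower}.

\section{Formal Problem Statement}\label{sec:problem}

We observe $n\ge2$ IID samples $X_1,\dots,X_n$ from $(1-\epsilon)p+\epsilon g$, where $\epsilon\in[0,1)$, $p$ belongs to a class $\F_g$, and $g$ is any compactly supported density on $\R^D$. The minimax risk is
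\begin{equation}
\Risk(n,\epsilon)=\inf_{\hat p}\ \sup_{p\in\F_g,\ g}\ \E\, d_{\F_d}(\hat p,p).
\end{equation}
As in \citet{uppal2020}, an estimate $\hat p$ need not be nonnegative or integrate to one.

\subsection{Set up and Notation}
Fix a compactly supported, $r$-regular, orthonormal wavelet basis of $L^2(\R^D)$. Let $\Phi$ be the set of integer translates of the father wavelet, and let $\Psi_j$, $j\ge0$, be the set of wavelets at resolution $j$. For $0\le\sigma<r$ and $p,q\in[1,\infty]$, the Besov norm of a locally integrable $f$ is
\begin{equation}\label{eq:besov}
\norm{f}_{B^\sigma_{p,q}}
=\big\|(\textstyle\int f\phi)_{\phi\in\Phi}\big\|_{p}
+\Big\|\Big(2^{j(\sigma+D/2-D/p)}\big\|(\textstyle\int f\psi)_{\psi\in\Psi_j}\big\|_{p}\Big)_{j\ge0}\Big\|_{q}.
\end{equation}
Here $\norm{\cdot}_p$ is the $\ell^p$ norm; norms of functions are written $\norm{\cdot}_{L^p}$.

The class $\F_d$ is the ball of radius $L_d$ in $B^{\sigma_d}_{p_d,q_d}$. The class $\F_g$ consists of the densities supported in $[-T,T]^D$ that lie in the ball of radius $L_g$ in $B^{\sigma_g}_{p_g,q_g}$; the support condition is that of \citet[Appendix B.1]{uppal2020}. Since $\F_g$ is empty for small $L_g$, any lower bound needs a nondegeneracy condition. We assume that some $p_0\in\F_g$ has norm strictly less than $L_g$, which holds for all large enough $L_g$.

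With $p_d'$ the H\"older conjugate of $p_d$, we abbreviate
\[
a=p_g,\qquad b=p_d',\qquad s=\sigma_g-D/a,\qquad u=s+\sigma_d+D/b,
\]
and we assume $s>0$ throughout. The \emph{sparse regime} is $b\ge a$ and the \emph{dense regime} is $b<a$. The radius of $\F_g$ and the weight of the loss at resolution $j$ are
\begin{equation}\label{eq:Mw}
M_j=L_g\,2^{-j(s+D/2)},\qquad w_j=2^{-j(\sigma_d+D/2-D/p_d)}=2^{j(D/2-\sigma_d-D/b)},
\end{equation}
so that $w_jM_j=L_g2^{-ju}$. Let $\Lambda_j$ be the set of elements of $\Psi_j$ (of $\Phi\cup\Psi_0$ if $j=0$) whose support meets $[-T,T]^D$. For $\psi\in\Lambda_j$ put
\[
\beta_\psi=\int p\psi,\qquad \hat\beta_\psi=\frac1n\sum_{i=1}^n\psi(X_i).
\]
A subscript $j$ denotes the corresponding vector, as in $\beta_j=(\beta_\psi)_{\psi\in\Lambda_j}$. We write $x\wedge y=\min(x,y)$, applied coordinatewise to vectors. Constants hidden in $\lesssim$ and $\asymp$ depend only on the basis and the two classes, never on $n$, $\epsilon$, $j$, $p$ or $g$.

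\section{Related Work}\label{sec:related}

\subsection{Nonparametric Density Estimation under Besov IPM Losses}
\citet{donoho1996} analyzed wavelet thresholding for Besov densities under $L^p$ loss. \citet{uppal2019} extended the analysis to Besov IPMs and showed that, up to logarithms, the uncontaminated rate is
\begin{equation}\label{eq:Delta}
\Delta(n)=n^{-1/2}+n^{-\frac{\sigma_g+\sigma_d}{2\sigma_g+D}}+n^{-\frac{u}{2s+D}}.
\end{equation}
We reprove this rather than assume it. The reduction of the loss to wavelet coefficients (Lemma~\ref{lem:coef}) appears in their work.

Our handling of the sampling noise comes from the optimal recovery approach of \citet{donoho1995denoise} and \citet{donoho1995asymp} to Gaussian models. There one works on the event that every noise coordinate is below the threshold, and then argues deterministically from the fact that soft thresholding shrinks. The case $c=0$ of \eqref{eq:idea} is theirs.

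\subsection{Nonparametric Density Estimation with Huber Contamination}
\citet{chen2016} treated total variation loss, and \citet{liu2019} treated H\"older densities under pointwise loss. \citet{zhang2023} studied $L^p$ losses over Nikol'skii classes using kernel estimators. Our results for $\sigma_d=0$ overlap with these papers, and we claim no priority in that case.

The closest work is \citet{uppal2020}, whose proof is the only one we know of the general theorem. Their upper bound uses a rescaled hard-thresholding estimator and a five-term decomposition of its risk. It rests on variance, bias, moment and large deviation lemmas from \citet{uppal2019}, which have to be checked for the contaminated mixture. The thresholded coefficients are divided into four cases, the resolutions are divided according to whether $p$ or $\epsilon g$ dominates, and $p_d'=\infty$ is treated separately. Their lower bound imports the Fano constructions of \citet{uppal2019} and adds two further arguments for the terms in $\epsilon$.

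In our upper bound, \eqref{eq:idea} replaces the decomposition and the case analysis. Concentration is needed only for a clean sample, so no moment bounds for the mixture arise. Clipping is a classical device in robust statistics \citep{huber1964}, and \citet{chakraborty2026} use it to stabilize a wavelet regression estimator. What we add is to clip each thresholded coefficient at the Besov radius of its resolution, and to compare the result with its clean counterpart.

Our lower bound arranges known ideas in one lemma. It combines the hypercube method of \citet{assouad1983} with the construction of two identical mixtures used by \citet{liu2019} and \citet{uppal2020}.

\section{Minimax Rates}\label{sec:rates}

\paragraph{Estimator:}
Let $J$ be the largest integer with $2^J\le n^{1/(2s+D)}$. Let $\tau=K\sqrt{\log n/n}$, where $K$ is the constant fixed in Lemma~\ref{lem:prob}. Define
\begin{equation}\label{eq:est}
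\hat p=\sum_{j=0}^{J}\sum_{\psi\in\Lambda_j}\eta_j(\hat\beta_\psi)\,\psi,
\qquad
\eta_j(y)=\operatorname{sign}(y)\,\big((|y|-\tau)_+\wedge M_j\big).
\end{equation}
This estimator uses $s$, $L_g$ and $T$. It does not depend on $\epsilon$ or on the loss.

\subsection{Unstructured Contamination}
The cost of contamination is
\begin{equation}\label{eq:omega}
\omega(\epsilon)=\epsilon+\epsilon^{\frac{u}{s+D}}
=\epsilon+\epsilon^{\frac{\sigma_g+\sigma_d+D/p_d'-D/p_g}{\sigma_g-D/p_g+D}}.
\end{equation}

\begin{theorem}[\textbf{Minimax Rate}]\label{thm:main}
Let $r>\sigma_g>D/p_g$, $r>\sigma_d\ge0$ and $p_g,q_g,p_d,q_d\in[1,\infty]$. For all $n\ge2$ and $\epsilon\in[0,1)$,
\begin{equation}\label{eq:main}
\Delta(n)+\omega(\epsilon)\ \lesssim\ \Risk(n,\epsilon)\ \lesssim\ \Delta(n)\log^{3/2}n+\omega(\epsilon)\log(2/\epsilon),
\end{equation}
where the last term is $0$ if $\epsilon=0$. The estimator \eqref{eq:est} satisfies the upper bound. If $\sigma_d\ne D/p_d$, the factor $\log(2/\epsilon)$ can be omitted.
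\end{theorem}

The case $\epsilon=0$ identifies $\Risk(n,0)$ with $\Delta(n)$ up to logarithms. Hence
\[
\Risk(n,\epsilon)\sim\Risk(n,0)+\omega(\epsilon)
\]
up to polylogarithmic factors in $n$ and $1/\epsilon$. For $p_d'\ge p_g$ this is exactly Theorem 3 of \citet{uppal2020}. Like that theorem, ours does not determine the optimal powers of the logarithms.

\paragraph{The regime $p_d'<p_g$:}
Here \citet{uppal2020} proved the same lower bound, but their upper bound has $\epsilon^{(\sigma_g+\sigma_d)/(\sigma_g+D/p_d)}$ in place of $\epsilon^{u/(s+D)}$. They left the resulting gap for $\sigma_d<D/p_d$ open. Theorem~\ref{thm:main} shows that their lower bound is the true rate.

\paragraph{Hard thresholding:}
\citet{uppal2020} also showed that a specific estimator attains the rate in the sparse regime. Theorem~\ref{thm:main} does not depend on this, but our lemmas give it too. Let $j_0$ and $j_1$ be the largest integers with
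\[
2^{j_0}\le n^{1/(2\sigma_g+D)},\qquad 2^{j_1}\le n^{1/(2s+D)}\wedge\epsilon^{-1/(s+D)}.
\]
For $\psi\in\Lambda_j$, let the coefficient of $\psi$ in $\hat p_n$ be $\hat\beta_\psi$ if $j\le j_0\wedge j_1$, be $\hat\beta_\psi\mathbf 1\{|\hat\beta_\psi|>K'\sqrt{j/n}\}$ if $j_0<j\le j_1$, and be $0$ if $j>j_1$.

\begin{proposition}\label{prop:hard}
In the setting of Theorem~\ref{thm:main}, let $p_d'\ge p_g$ and $\epsilon\le1/2$, and let $K'$ be a large enough constant. Then $\hat p_n/(1-\epsilon)$ also satisfies the upper bound of Theorem~\ref{thm:main}.
\end{proposition}

\subsection{Examples}
If $\sigma_d\ge D/p_d$, then $u\ge s+D$ and $\omega(\epsilon)\asymp\epsilon$. This includes all losses with $p_d=\infty$, such as those of Wasserstein and total variation type.

For H\"older densities ($p_g=\infty$) and $\sigma_d=0$, we have $\omega(\epsilon)\asymp\epsilon^{(\sigma_g+D/p_d')/(\sigma_g+D)}$. With $p_d'=\infty$ and $D=1$, this is the exponent that \citet{liu2019} found for pointwise loss. Under $L^2$ loss with $D=\sigma_g=1$, it is $\epsilon^{3/4}$, whereas the upper bound of \citet{uppal2020} is $\epsilon^{2/3}$.

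\section{Conclusion}
Thresholding controls the sampling noise, clipping controls the outliers, and \eqref{eq:idea} lets the two be analyzed separately. This gives the minimax rate under unstructured contamination for every Besov IPM, with one estimator that needs no knowledge of $\epsilon$. We have not revisited the other results of \citet{uppal2020}, which concern linear estimators, structured contamination and GANs.

\appendix

\section{Set up}\label{app:setup}

We use the following standard facts \citep{meyer1992}. The basis functions are continuous, the elements of $\Psi_j$ integrate to zero, and the wavelet series of a compactly supported integrable function, summed by resolution, converges to it in $L^1$. By compact support and scaling, there is a constant $A$ such that, for all $j\ge0$,
\begin{equation}\label{eq:wav}
|\Lambda_j|\le A2^{jD},\qquad
\sup_x\sum_{\psi\in\Lambda_j}|\psi(x)|\le A2^{jD/2},\qquad
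\max_{\psi\in\Lambda_j}\norm{\psi}_{L^1}\le A2^{-jD/2}.
\end{equation}
We also use the interpolation inequality
\begin{equation}\label{eq:interp}
\norm{v}_b\le\norm{v}_k^{k/b}\,\norm{v}_\infty^{1-k/b}\qquad(1\le k\le b\le\infty,\ \ \infty/\infty:=1).
\end{equation}

\begin{lemma}[\textbf{Coefficients}]\label{lem:coef}
Let $p\in\F_g$. Then $\norm{\beta_j}_\infty\le\norm{\beta_j}_a\le M_j$, and $p$ has a continuous version with $\norm{p}_{L^\infty}\lesssim1$. For any finite sum $\tilde p=\sum_j\sum_{\psi\in\Lambda_j}\tilde\beta_\psi\psi$,
\[
d_{\F_d}(\tilde p,p)\le L_d\sum_{j\ge0}w_j\norm{\tilde\beta_j-\beta_j}_b .
\]
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:besov}. By \eqref{eq:wav}, resolution $j$ of the series of $p$ is bounded by $AM_j2^{jD/2}=AL_g2^{-js}$. The series therefore converges uniformly, which gives the second claim. All its terms are supported in one compact set, so $\int f(\tilde p-p)$ can be computed term by term for $f\in\F_d$. By \eqref{eq:besov}, the coefficients of $f$ on $\Lambda_j$ have $\ell^{p_d}$ norm at most $L_dw_j$. H\"older's inequality gives the last claim.
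\end{proof}

\section{Upper Bounds}\label{app:upper}

\subsection{Error Decomposition}
Draw $Y_1,\dots,Y_n$ IID from $p$. Obtain $X_i$ by replacing $Y_i$, independently with probability $\epsilon$, by a draw from $g$. Then $\hat\beta_\psi=\beta_\psi+z_\psi+c_\psi$, where
\[
z_\psi=\frac1n\sum_{i=1}^n\psi(Y_i)-\beta_\psi,\qquad
c_\psi=\frac1n\sum_{i=1}^n\big(\psi(X_i)-\psi(Y_i)\big).
\]
Only replaced samples contribute to $c_\psi$, so \eqref{eq:wav} gives
\begin{equation}\label{eq:c}
\E\norm{c_j}_1\le2A\,\epsilon\,2^{jD/2}.
\end{equation}

\begin{lemma}[\textbf{Noise}]\label{lem:prob}
Let $\mathcal E$ be the event that $\norm{z_j}_\infty\le\tau$ for all $j\le J$. For a large enough constant $K$, $\Pr(\mathcal E^c)\lesssim n^{-2}$.
\end{lemma}

\begin{proof}
Bernstein's inequality states that the mean of $n$ centered IID variables, bounded by $B$ and with variance at most $V$, exceeds $\tau$ in absolute value with probability at most $2\exp(-n\tau^2/(2V+2B\tau/3))$. For $z_\psi$ we may take $V=\norm{p}_{L^\infty}$ and $B=2A2^{JD/2}$, so that $B\tau\le2AKn^{-s/(2s+D)}\sqrt{\log n}$. Thus, for $K\ge1$, we have $\Pr(|z_\psi|>\tau)\le2n^{-K/C}$ with $C$ independent of $K$. There are $O(2^{JD})=O(n)$ coefficients, so $K=\max(1,3C)$ suffices.
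\end{proof}

\begin{lemma}[\textbf{Threshold and Clip}]\label{lem:scalar}
If $|\beta|\le M_j$ and $|z|\le\tau$, then for every $c\in\R$,
\[
|\eta_j(\beta+z+c)-\beta|\le(|\beta|\wedge2\tau)+(|c|\wedge2M_j).
\]
\end{lemma}

\begin{proof}
By symmetry assume $\beta\ge0$. The map $\eta_j$ is nondecreasing, with $\eta_j(\beta-\tau)=(\beta-2\tau)_+$ and $\eta_j(\beta+\tau)=\beta$. Hence $|\eta_j(\beta+z)-\beta|\le\beta\wedge2\tau$. Also, $\eta_j$ is $1$-Lipschitz with values in $[-M_j,M_j]$, so adding $c$ to its argument changes its value by at most $|c|\wedge2M_j$.
\end{proof}

Whatever the data, every coefficient of $\hat p-p$ on $\Lambda_j$ is at most $2M_j$ in absolute value. Since
\begin{equation}\label{eq:crude}
w_jM_j|\Lambda_j|^{1/b}\lesssim2^{-j(s+\sigma_d)}\le2^{-js},
\end{equation}
Lemma~\ref{lem:coef} shows that the loss is always $O(1)$. So $\mathcal E^c$ contributes $O(n^{-2})$ to the risk. On $\mathcal E$ we apply Lemmas~\ref{lem:coef} and \ref{lem:scalar}, and obtain
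\begin{equation}\label{eq:decomp}
\E\,d_{\F_d}(\hat p,p)\lesssim
\sqrt{\log n}\sum_{j\le J}S_j+\sum_{j>J}w_j\norm{\beta_j}_b+\sum_{j\ge0}U_j+n^{-2},
\end{equation}
where
\[
S_j=w_j\big\||\beta_j|\wedge n^{-1/2}\big\|_b,\qquad
U_j=w_j\,\E\big\||c_j|\wedge M_j\big\|_b .
\]
Because $J+1\lesssim\log n$, the upper bound of Theorem~\ref{thm:main} follows from the next two lemmas.

\subsection{Sampling Error}

\begin{lemma}\label{lem:sampling}
We have $S_j\lesssim\Delta(n)$ for every $j\le J$, and $\sum_{j>J}w_j\norm{\beta_j}_b\lesssim\Delta(n)$.
\end{lemma}

\begin{proof}
First let $b\ge a$. Then $\norm{\beta_j}_b\le M_j$, so the tail sum is $\lesssim2^{-Ju}\lesssim n^{-u/(2s+D)}$.

The vector $v=|\beta_j|\wedge n^{-1/2}$ satisfies $\norm v_\infty\le n^{-1/2}$ and $\norm v_a\le|\Lambda_j|^{1/a}n^{-1/2}\wedge M_j$. By \eqref{eq:interp} with $k=a$, we get $S_j\lesssim F(2^j)$, where
\[
F(x)=x^{D/2-\sigma_d-D/b}\,\big(n^{-1/2}\big)^{1-a/b}\,\big(x^{D/a}n^{-1/2}\wedge x^{-s-D/2}\big)^{a/b}.
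\]
Put $x_0=n^{1/(2\sigma_g+D)}$ and $x_1=n^{1/(2s+D)}$, so that $1\le x_0\le x_1$ and $2^J\le x_1$. The two entries of the minimum cross at $x_0$. On each of $[1,x_0]$ and $[x_0,x_1]$, therefore, $F$ is a multiple of a power of $x$, and so is monotone. Its maximum on $[1,x_1]$ is one of
\[
F(1)=n^{-1/2},\qquad F(x_0)=x_0^{-(\sigma_g+\sigma_d)},\qquad F(x_1)=x_1^{-u}.
\]
These are the three terms of $\Delta(n)$.

If $b<a$, then $\norm v_b\lesssim2^{jD(1/b-1/a)}\norm v_a$ for every vector $v$ indexed by $\Lambda_j$, and $w_j2^{jD(1/b-1/a)}$ is the weight \eqref{eq:Mw} for $b=a$. So the bounds for $b=a$ apply. For $b=a$, the third term of $\Delta(n)$ is at most the second, and the first two terms do not depend on $b$.
\end{proof}

\subsection{Contamination Error}

\begin{lemma}\label{lem:outlier}
We have $\sum_{j\ge0}U_j\lesssim\omega(\epsilon)\log(2/\epsilon)$. If $\sigma_d\ne D/p_d$, then $\sum_{j\ge0}U_j\lesssim\omega(\epsilon)$.
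\end{lemma}

\begin{proof}
Assume $\epsilon>0$, since otherwise $U_j=0$. The vector $v=|c_j|\wedge M_j$ satisfies $\norm v_b\le\norm{c_j}_1$. By \eqref{eq:interp} with $k=1$, it also satisfies $\norm v_b\le\norm{c_j}_1^{1/b}M_j^{1-1/b}$. Taking expectations with \eqref{eq:c} and Jensen's inequality gives
\begin{equation}\label{eq:two}
U_j\lesssim\epsilon\,2^{j(D/p_d-\sigma_d)}
\qquad\text{and}\qquad
U_j\lesssim\epsilon^{1/b}\,2^{-j(\sigma_d+s/p_d)}.
\end{equation}
Both right-hand sides equal $\epsilon^{u/(s+D)}$ when $2^j=x_\epsilon:=\epsilon^{-1/(s+D)}$. For $1\le2^j\le x_\epsilon$ we use the first, which is monotone in $j$ and so lies between $\epsilon$ and $\epsilon^{u/(s+D)}$. For $2^j>x_\epsilon$ we use the second, which is nonincreasing. Hence $U_j\lesssim\omega(\epsilon)$ for every $j$.

By \eqref{eq:crude} we also have $U_j\lesssim2^{-js}$, so the resolutions with $2^{-js}<\epsilon$ contribute $O(\epsilon)$ in total. There are $O(\log(2/\epsilon))$ other resolutions, which proves the first claim. If $\sigma_d\ne D/p_d$, then both exponents in \eqref{eq:two} are nonzero. The sums on the two sides of $x_\epsilon$ are then geometric, and each is of the order of its largest term.
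\end{proof}

\subsection{Hard Thresholding}
This subsection is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
We have $d_{\F_d}(\hat p_n/(1-\epsilon),p)\le2d_{\F_d}(\hat p_n,p)+2\epsilon\,d_{\F_d}(0,p)$, and $d_{\F_d}(0,p)\lesssim1$ by \eqref{eq:crude}. So it suffices to treat $\hat p_n$. Since $\norm{\hat\beta_j}_1\le A2^{jD/2}$ and $w_j\le2^{jD/2}$, its loss is always $O(2^{JD})=O(n)$, and $\mathcal E^c$ contributes $O(1/n)$. On $\mathcal E$ we bound the sum in Lemma~\ref{lem:coef} as follows.

For $j\le j_0\wedge j_1$, each coefficient has error at most $\tau+|c_\psi|$. The first part contributes $w_j|\Lambda_j|^{1/b}\tau\lesssim\sqrt{\log n}\,F(2^j)\lesssim\sqrt{\log n}\,\Delta(n)$.

For $j_0<j\le j_1$ we have $j\asymp\log n$, so for large $K'$ the threshold $t=K'\sqrt{j/n}$ satisfies $2\tau\le t\lesssim\tau$. A retained coefficient has error at most $\tau+|c_\psi|$, and $\tau<|\beta_\psi|+|c_\psi|$. A discarded coefficient has error $|\beta_\psi|\le2t+|c_\psi|$. In both cases the error is at most $(|\beta_\psi|\wedge2t)+2|c_\psi|$. The first part contributes $O(\sqrt{\log n}\,S_j)$, which Lemma~\ref{lem:sampling} bounds.

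The parts involving $c_\psi$ contribute $O(\sum_{j\le j_1}w_j\E\norm{c_j}_1)$ in expectation. Each term obeys the first bound in \eqref{eq:two}, and $2^{j_1}\le x_\epsilon$, so this sum is bounded as in Lemma~\ref{lem:outlier}. Finally, since $b\ge a$, the resolutions $j>j_1$ contribute $O(2^{-j_1u})=O(\Delta(n)+\omega(\epsilon))$.
\end{proof}

\section{Lower Bounds}\label{app:lower}

The density $p_0$ is continuous by Lemma~\ref{lem:coef}, so $p_0\ge2\mu$ on some cube $Q\subseteq[-T,T]^D$, for some $\mu>0$. Fix $j_*\ge1$ such that, for every $j\ge j_*$, at least $2^{(j-j_*)D}$ elements of $\Psi_j$ are supported in $Q$.

\begin{lemma}[\textbf{Hypercube}]\label{lem:cube}
There is a constant $\kappa>0$ with the following property. Let $j\ge j_*$ and $1\le m\le2^{(j-j_*)D}$ be integers, and let $0<\delta\le\kappa M_jm^{-1/a}$. Suppose that either
\[
\text{(i)}\ \ \delta\le\kappa n^{-1/2},\qquad\text{or}\qquad\text{(ii)}\ \ m=1\ \text{ and }\ \delta\le\kappa\epsilon2^{jD/2}.
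\]
Then $\Risk(n,\epsilon)\ge\frac12L_d\,w_j\,m^{1/b}\,\delta$.
\end{lemma}

\begin{proof}
Take distinct $\psi_1,\dots,\psi_m\in\Psi_j$ supported in $Q$. For $\xi\in\{\pm1\}^m$ set
\[
p_\xi=p_0+\delta\sum_{k=1}^m\xi_k\psi_k .
\]
The perturbation has integral zero and Besov norm at most $\kappa L_g$. By \eqref{eq:wav}, its supremum norm is at most $\kappa AL_g$. So for small $\kappa$ we have $p_\xi\in\F_g$, and $p_\xi\ge\mu$ on $Q$.

Next we choose outlier densities $g_\xi$ so that the laws $P_\xi$ of the sample satisfy $\mathrm{TV}(P_\xi,P_{\xi'})\le1/2$ whenever $\xi$ and $\xi'$ differ in one coordinate.

In case (i), take $g_\xi=p_\xi$. Then
\[
\mathrm{KL}(P_\xi,P_{\xi'})\le n\int_Q\frac{(p_\xi-p_{\xi'})^2}{p_{\xi'}}\le\frac{4n\delta^2}{\mu}\le\frac{4\kappa^2}{\mu}.
\]
For small $\kappa$, the claim follows from Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ \citep[Section 2.4]{tsybakov2009}.

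In case (ii), let $h=\frac{1-\epsilon}{\epsilon}\delta\psi_1$. Then $\int h=0$, and $\norm h_{L^1}\le\kappa A\le1$ for small $\kappa$. Hence
\[
g_\xi=|h|-\xi_1h+(1-\norm h_{L^1})\,p_0
\]
is a compactly supported density. The mixture $(1-\epsilon)p_\xi+\epsilon g_\xi$ does not depend on $\xi$, so $\mathrm{TV}=0$.

Now let $\hat p$ be any estimator and put $t_k=\int(\hat p-p_0)\psi_k$. The function $L_dw_jm^{-1/p_d}\sum_k\pm\psi_k$ lies in $\F_d$ for every choice of signs, so
\begin{equation}\label{eq:ell1}
d_{\F_d}(\hat p,p_\xi)\ge L_dw_jm^{-1/p_d}\sum_{k=1}^m|t_k-\delta\xi_k|.
\end{equation}
If $\xi$ and $\xi'$ differ only in coordinate $k$, then $|t_k-\delta\xi_k|+|t_k-\delta\xi'_k|\ge2\delta$. Integrating against the minimum of $P_\xi$ and $P_{\xi'}$ gives
\[
\E_\xi|t_k-\delta\xi_k|+\E_{\xi'}|t_k-\delta\xi'_k|\ge2\delta\big(1-\mathrm{TV}(P_\xi,P_{\xi'})\big)\ge\delta .
\]
Thus $\E_\xi|t_k-\delta\xi_k|$ is at least $\delta/2$ on average over $\xi$. Averaging \eqref{eq:ell1} and using $1-1/p_d=1/b$ completes the proof.
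\end{proof}

We apply Lemma~\ref{lem:cube} once for each row of the table below, omitting the last two rows if $\epsilon=0$. In each row, $j\ge j_*$ is chosen so that $2^j$ has the order shown, and $\delta$ is a small enough constant times the entry shown.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccc}
\toprule
Case & $2^j$ & $m$ & $\delta$ & Order of $w_jm^{1/b}\delta$\\
\midrule
(i) & $1$ & $1$ & $n^{-1/2}$ & $n^{-1/2}$\\
(i) & $n^{1/(2\sigma_g+D)}$ & $2^{(j-j_*)D}$ & $n^{-1/2}$ & $n^{-(\sigma_g+\sigma_d)/(2\sigma_g+D)}$\\
(i) & $n^{1/(2s+D)}$ & $1$ & $n^{-1/2}$ & $n^{-u/(2s+D)}$\\
(ii) & $1$ & $1$ & $\epsilon2^{jD/2}$ & $\epsilon$\\
(ii) & $\epsilon^{-1/(s+D)}$ & $1$ & $\epsilon2^{jD/2}$ & $\epsilon^{u/(s+D)}$\\
\bottomrule
\end{tabular}
\end{center}

The condition $\delta\le\kappa M_jm^{-1/a}$ holds in the first and fourth rows because $M_j\asymp1$. In the other three rows, the entry for $\delta$ has the same order as $M_jm^{-1/a}$. The last column lists the five terms of $\Delta(n)+\omega(\epsilon)$. This proves the lower bound and completes the proof of Theorem~\ref{thm:main}. \qed

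\end{document}
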